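\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{Exact delta invariants of del Pezzo hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov, Park and Shramov gave lower bounds for the $\delta$-invariants of seven types of singular del Pezzo hypersurfaces. We compute the $\delta$-invariant of every quasismooth well-formed del Pezzo hypersurface of any index, except in one family. The answer is read off from Newton polygons of the defining equation. For the remaining family, of degree $20$ in $\PP(3,4,5,10)$, we prove that this formula fails and that a general member has $3.6732<\delta<3.6743$.
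\end{abstract}

\maketitle

We work over the field of complex numbers.

\section{Introduction}

Consider a hypersurface
$$
S=\big\{f(x,y,z,t)=0\big\}\subset\PP(a,b,c,e)
$$
of degree $d$, where $a\le b\le c\le e$ are the weights of $x,y,z,t$. We assume that $S$ is quasismooth, that is, its affine cone is smooth away from the origin. We also assume that it is well-formed: any three weights are coprime, and the greatest common divisor of any two divides $d$. Finally, we assume that the index
$$
I=a+b+c+e-d
$$
is positive and that $d>e$. Then $S$ is a del Pezzo surface with cyclic quotient singularities. The condition $d>e$ only removes weighted projective planes, which are covered by the toric formula in \cite{BJ}.

The $\delta$-invariant was defined by Fujita and Odaka \cite{FO}, and $S$ is uniformly K-stable exactly when $\delta(S)>1$, see \cite{BJ}. Cheltsov, Park and Shramov used it to find K\"ahler--Einstein metrics on seven types of surfaces that had resisted the methods of \cite{JK,BGN,CPS10}.

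\begin{theorem}[\cite{CPS}]\label{thm:old}
If $(a,b,c,e,d)=(1,3,5,7,15)$ and $yzt$ does not occur in $f$, then $\delta(S)\ge\frac65$. For the other six types of surfaces in Corollary~\ref{cor:seven} below, $\delta(S)\ge\frac{65}{64}$.
\end{theorem}

Later, Kim and Won found K-unstable hypersurfaces of index two \cite{KW}, and Kim, Viswanathan and Won settled K-stability in that index \cite{KVW}. General lower bounds for $\delta$ were given by Sano and Tasin \cite{ST}. The closest work to ours is that of Jeong, Kim and Won \cite{JKW}, who decided K-stability for all indices. They also computed $\delta(S)$ when $d=a+2e=b+2c$, and for several other families. For smooth surfaces the values are in \cite{AZ,ACC}.

The purpose of this paper is to find $\delta(S)$ itself, with no restriction on the index or on the size of $\delta(S)$, and with no generality assumption on $f$.

Write $a_u$ for the weight of a coordinate $u$. Suppose that, for some choice of quasihomogeneous coordinates and some ordering $(w,u,\xi,\eta)$ of them, the polynomial $f$ contains a monomial $w^nu$ and no power of $w$. For non-negative numbers $p$ and $q$, not both zero, put
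$$
m(p,q)=\min\big\{pi+qj\ \big|\ f\text{ contains }w^l\xi^i\eta^j\text{ for some }l\ge0\big\}
$$
and
\begin{equation}\label{eq:phi}
\varphi(p,q)=\frac{p}{a_\xi}+\frac{q}{a_\eta}+m(p,q)\Big(\frac1{a_u}-\frac1d\Big).
\end{equation}
Let $\lambda=\lambda(S)$ be the largest among $\frac1a$ and all the numbers $\frac{\varphi(p,q)}{p+q}$ obtained in this way. The function $\varphi$ depends only on the set of monomials in $f$. It suffices to test $(1,0)$, $(0,1)$ and the normals to the edges of the Newton polygon of $f|_{u=0,\,w=1}$. Thus $\lambda$ is the maximum of finitely many rational numbers.

\begin{theorem}\label{thm:main}
One has
$$
\delta(S)=\frac{3}{I\lambda(S)},
$$
except in the following three cases.
\begin{enumerate}
\item If $(a,b,c,e,d)=(1,3,5,7,15)$ and $f$ contains $yzt$, then $\delta(S)=\frac{12}5$.
\item If $(a,b,c,e,d)=(2,3,4,5,12)$ and $f$ contains $yzt$, then $\delta(S)=2$.
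\item If $(a,b,c,e,d)=(3,4,5,10,20)$ and $f$ contains $xy^3z$, then
$\frac72\le\delta(S)\le\frac{3\sqrt6}2<\frac{3}{I\lambda(S)}$. A general such surface satisfies
$$
3.6732\ldots=\frac{9}{10-\sqrt{57}}\le\delta(S)\le\frac{3\sqrt6}{2}=3.6742\ldots
$$
\end{enumerate}
\end{theorem}

In particular, $\delta(S)$ is rational outside case (3). For the surfaces of Theorem~\ref{thm:old} we get the following.

\begin{corollary}\label{cor:seven}
The optimal constants in Theorem~\ref{thm:old} are $\frac32$ and $\frac{273}{248}$. More precisely:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
(a,b,c,e,d)&I&\lambda(S)&\delta(S)\\ \hline
(1,3,5,7,15),\text{ without }yzt&1&2&3/2\\
(2,3,4,5,12),\text{ without }yzt&2&1&3/2\\
(7,15,19,32,64)&9&104/525&175/104\\
(7,19,25,41,82)&10&128/665&399/256\\
(7,10,15,19,45)&6&52/175&175/104\\
(7,18,27,37,81)&8&88/315&945/704\\
(7,26,39,55,117)&10&124/455&273/248
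\end{array}
$$
\end{corollary}

We claim no priority for the individual values found in \cite{JKW}. For instance, the third and fourth rows agree with the cases $m=7,9$ of the expression $\frac{105(2m+1)}{2(m+11)(3m+5)}$ obtained there.

By quasismoothness, $f$ contains $tu$ or $t^2u$ for some coordinate $u$, possibly $u=t$. We divide the proof of Theorem~\ref{thm:main} accordingly:
\begin{itemize}
\item[] \textbf{Case A.} $d$ is one of $e+a$, $e+b$, $e+c$;
\item[] \textbf{Case B.} $d=2e$ and $c<e$;
\item[] \textbf{Case C.} $d=2e+a$;
\item[] \textbf{Case D.} $d=2e+b$ and $a<b$;
\item[] \textbf{Case E.} $d>2e+b$.
\end{itemize}
These cases occupy Sections~\ref{sec:A}--\ref{sec:E}. The tools they share are collected in Section~\ref{sec:tools}.

Here is the idea. Each number \eqref{eq:phi} comes from a degeneration of $f$ and bounds $\delta(S)$ from above. For the opposite bound, we use pencils of binomials, as in \cite{JK,CPS10}, to discard all but a few points of $S$. At those points only monomial valuations matter. Their expected vanishing order is a concave function of the weights, and it is given by $\varphi$ whenever the degeneration is irreducible. We control the remaining valuations with bases adapted to two filtrations, an idea of Abban and Zhuang \cite{AZ}. The classification of quintuples is used only when $I<a$.

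We could not find the exact value in case (3), but we expect the following.

\begin{conjecture}\label{conj}
A very general surface of degree $20$ in $\PP(3,4,5,10)$ has $\delta=\frac{3\sqrt6}2$.
\end{conjecture}

This would follow from a statement of Nagata type, see Remark~\ref{rem:nagata}.

\section{Basic tools}\label{sec:tools}

Put $H=\mathcal O_S(1)$, so that $-K_S\sim_{\mathbb Q}IH$ and $H^2=\frac{d}{abce}$. A \emph{section of degree $n$} is a non-zero element of degree $n$ in $\CC[x,y,z,t]/(f)$. For a coordinate $u$, let $C_u\subset S$ be the curve $u=0$, and let $O_u$ be the point where only $u$ is non-zero. The curve $C_u$ is reduced, since a multiple component would meet $\{\partial f/\partial u=0\}$, contradicting quasismoothness. We denote by $\Lambda$ the line $x=y=0$ in $\PP(a,b,c,e)$.

For a valuation $v$ with log discrepancy $A(v)$, put
$$
s(v)=3\lim_{n\to\infty}\max_Dv(D),\qquad \sigma(v)=\frac{s(v)}{A(v)},
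$$
where $n$ is sufficiently divisible and $D\sim_{\mathbb Q}H$ runs over divisors of $n$-basis type. Let $\sigma_P$ be the supremum of $\sigma(v)$ over the valuations whose centre contains the point $P$, and let $\sigma(S)=\sup_P\sigma_P$. Blum and Jonsson \cite{BJ} proved that
$$
\delta(S)=\frac{3}{I\sigma(S)}.
$$
They also proved that, given $\epsilon>0$, one has $3v(D)\le(1+\epsilon)s(v)$ for all $v$ and $D$ once $n\gg0$. So our aim is to show that $\sigma(S)=\lambda$. If $\Gamma$ is a component of a curve cut out by a section of degree $n$, then $\sigma(\Gamma)\ge\frac1n$, with equality if $\Gamma$ is the whole divisor.

Fix $P\in S$ and a coordinate $w$ with $w(P)\ne0$. The \emph{chart} at $P$ is the germ $U$ of the smooth affine surface $f|_{w=1}=0$ at a point over $P$. Near $P$ we have $S=U/\boldsymbol\mu_r$, where the action is free away from the origin. The \emph{index} $r$ of $P$ is the greatest common divisor of the weights of the coordinates that do not vanish at $P$. Put
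$$
W=rH^2.
$$
Sections restrict to eigenfunctions on $U$. \emph{Smoothness and multiplicities of curves are always understood on the chart.}

Local coordinates $\xi,\eta$ on $U$ and weights $p,q>0$ define a monomial valuation with log discrepancy $p+q$. We write $s(p,q)$ and $\sigma(p,q)$ for its invariants. By Varchenko's theorem \cite[Theorem~6.40]{KSC}, the log canonical threshold of an effective divisor $D$ on $U$ is the infimum of $A(v)/v(D)$ over monomial valuations in all local coordinates. Hence $\sigma_P$ is the supremum of $\sigma(v)$ over these valuations.

Suppose that $\xi,\eta$ are eigenfunctions. Order the monomials $\xi^i\eta^j$ by $pi+qj$, breaking ties by one of the exponents. Here one of $p,q$ may be zero. Let $\Delta$ be the closure of the set of points $\frac1n(i,j)$ such that $\xi^i\eta^j$ is the leading (that is, smallest) monomial of a section of degree $n$. This is an Okounkov body \cite{LM}. It is convex and contains the origin. Its area is $\frac W2$, because the exponents in each degree lie in a coset of a lattice of index $r$. Let $B=(B_1,B_2)$ be three times its barycentre.

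\begin{lemma}\label{lem:body}
The following assertions hold.
\begin{itemize}
\item[(i)] One has $s(p',q')\le B_1p'+B_2q'$ for all $p',q'>0$, with equality if $(p',q')=(p,q)$. In particular, the function $s$ is concave.
\item[(ii)] If a section of degree $n$ has leading monomial $\xi^i$ with $i>0$, then $B_2\le nW/i$.
\item[(iii)] One has $\sigma_P\ge\sqrt W$.
\end{itemize}
\end{lemma}

\begin{proof}
Two filtrations of a vector space have a common adapted basis \cite{AZ}. Take one for the order and for the valuation with weights $(p',q')$. The valuation of a section is at most the weight of its leading monomial, with equality for $(p,q)$. This gives (i).

The length of a horizontal slice of $\Delta$ is a concave function of its height, and it is at least $i/n$ at height zero. So the mean height is at most that of the triangle with base $i/n$ and area $W/2$. This gives (ii). Finally, among regions of area $W/2$ in the quadrant, the triangle $i+j\le\sqrt W$ minimizes the mean of $i+j$. Hence $s(1,1)\ge2\sqrt W$.
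\end{proof}

Next we compare coordinate systems. Let $\xi,\eta$ be any local coordinates, and let
$$
\eta'=\eta+\mu\xi^k+(\text{higher powers of }\xi),\qquad\mu\neq0.
$$
Let $v_q$ and $v_q'$ have weights $(1,q)$ in the coordinates $(\xi,\eta)$ and $(\xi,\eta')$, respectively. They coincide for $q\le k$. For $q>k$ we say that $v'_q$ \emph{branches off} at $v_k$, and we put
$$
\beta(q)=\frac{s(v_q)-s(v_k)}{q-k},\qquad\beta'(q)=\frac{s(v'_q)-s(v_k)}{q-k}.
$$
Then, for all $q,q_1,q_2>k$,
\begin{equation}\label{eq:slopes}
\sigma(v'_q)\le\max\big\{\sigma(v_k),\beta'(q)\big\},\qquad\beta(q_1)+\beta'(q_2)\le\frac{s(v_k)}k.
\end{equation}
The first inequality is clear. For the second, let $j$ and $j'$ be the multiplicities of the factors $\eta$ and $\eta+\mu\xi^k$ in the $v_k$-initial form of a function $g$. Then
$$
v_{q_1}(g)\le v_k(g)+(q_1-k)j,\qquad v'_{q_2}(g)\le v_k(g)+(q_2-k)j',\qquad k(j+j')\le v_k(g).
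$$
It remains to sum over a basis adapted to both $v_{q_1}$ and $v'_{q_2}$.

\begin{lemma}\label{lem:invariant}
Let a finite abelian group containing $\boldsymbol\mu_r$ act on $U$ and preserve the function $s$. Let $\xi,\eta$ be eigen-coordinates. To compute $\sigma_P$, it is enough to consider the valuations that are monomial in $(\xi,\eta)$, and those that branch off with $\eta'$ an eigenfunction, possibly after swapping $\xi$ and $\eta$.
\end{lemma}

\begin{proof}
Suppose that a monomial valuation differs from one of its translates. In suitable coordinates these two valuations are $v_q$ and $v'_q$, with $k<q$. Then $\beta(q)=\beta'(q)\le\frac{s(v_k)}{2k}\le\sigma(v_k)$, so we may replace them by $v_k$. After finitely many steps we reach an invariant valuation $v$ with weights $(1,q)$, where $q\ge 1$. If $q>1$, the invariant ideal $\{v\ge q\}$ contains an eigenfunction of multiplicity one. Up to a unit and a swap, it has the form $\eta+\psi(\xi)$, and $v$ is monomial in $(\xi,\eta+\psi(\xi))$.
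\end{proof}

From now on, all local coordinates are eigenfunctions.

\begin{lemma}\label{lem:branch}
Let $v'$ branch off at $v_k$.
\begin{itemize}
\item[(i)] Suppose that $s(1,q)=L_1+L_2q$ for $q$ slightly larger than $k$. If the same holds for $q$ slightly smaller than $k$, or if $L_1\le kL_2$, then $\sigma(v')\le\sigma(v_k)$.
\item[(ii)] If the $v_k$-initial form of a section of degree $n$ is a monomial of weight $m>0$, then $\sigma(v')\le\max\{\sigma(v_k),nW/m\}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), we get $\beta'\le L_1/k\le L_1$ from \eqref{eq:slopes}. We also have $\beta'\le L_2$, either by concavity of $s(v'_q)$ or because $L_1\le kL_2$. Hence $\beta'\le\sigma(v_k)$. In (ii), order the monomials in $(\xi,\eta')$ by $v_k$, and then by the exponent of $\eta'$. The section has leading monomial $\xi^m$, so $\beta'\le B_2\le nW/m$ by Lemma~\ref{lem:body}.
\end{proof}

The next two lemmas are variants of estimates of Abban and Zhuang \cite{AZ,AZ2}.

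\begin{lemma}\label{lem:smooth}
Let $\eta$ be a section of degree $n$ whose zero curve passes through $P$ and is smooth there. Let $\Gamma$ be its component through $P$. Then $s(p,q)\le nWp+\sigma(\Gamma)q$ in any local coordinates $(\xi,\eta)$, and
$\sigma_P\le\max\{\sigma(\Gamma),nW\}$.
\end{lemma}

\begin{proof}
For the order with weights $(0,1)$ we have $B_2=\sigma(\Gamma)$, and $B_1\le nW$ by Lemma~\ref{lem:body}(ii). This gives the first inequality for every $\xi$. The valuations obtained by modifying $\eta$ are bounded by Lemma~\ref{lem:branch}(ii).
\end{proof}

\begin{lemma}\label{lem:irreducible}
Suppose that a section of degree $n$ cuts out an irreducible reduced curve $C$ and has valuation $m>0$ for the weights $(p,q)$. Then
$$
s(p,q)\le\frac mn+\frac{nWpq}m,
$$
with equality if $m^2\ge n^2Wpq$.
\end{lemma}

\begin{proof}
We may take $p,q$ rational. Put $T=m/n$ and $V=Wpq$. On the weighted blow up, scale the exceptional divisor $E$ so that the proper transform of $C$ is $\widetilde C\equiv nH-mE$. Then $E^2=-\frac1{rpq}$. The function
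$$
\rho(\tau)=-\frac{rpq}2\cdot\frac{d}{d\tau}\mathrm{vol}(H-\tau E)
$$
is proportional to the length of the slice $pi+qj=\tau$ of $\Delta$, so it is concave on its support. Its integral is $V/2$, it equals $\tau$ while $H-\tau E$ is nef, and $s(p,q)$ is three times the mean of $\tau$ with respect to $\rho$.

If $T^2\ge V$, then $H-\tau E$ is nef up to $\tau=V/T$, and after that its negative part is a multiple of $\widetilde C$. So the graph of $\rho$ is the broken line through $(0,0)$, $(V/T,V/T)$, $(T,0)$, and $s(p,q)=T+V/T$. If $T^2<V$, then $\widetilde C$ is nef and $\rho(\tau)=\tau$ for $\tau\le T$. By concavity, the mean is at most that for the broken line through $(0,0)$, $(T,T)$, $(V/T,0)$.
\end{proof}

We call $P\in S$ a \emph{vertex} if $P=O_w$ in suitable coordinates. This is the case whenever $w(P)\neq0$ and $r=a_w$. By quasismoothness, $f$ then contains a monomial $w^nu$, and the other two coordinates $\xi,\eta$ are local coordinates on the chart. We put
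$$
G=f|_{u=0}\in\CC[w,\xi,\eta]
$$
and use the notation \eqref{eq:phi}. Note that $a_uW=\frac d{a_\xi a_\eta}$. The following computation is standard, cf.~\cite{CSz}.

\begin{lemma}\label{lem:weights}
One has $s(p,q)\ge\varphi(p,q)$, with equality if the initial form of $G$ for the weights $(p,q)$ is not divisible by $w$. In particular, $\sigma(S)\ge\lambda$.
\end{lemma}

\begin{proof}
On the chart, $u$ equals $G$ up to a unit, so its valuation is $m=m(p,q)$. Filter $\CC[x,y,z,t]/(f)$ by giving $w,u,\xi,\eta$ the weights $0,m,p,q$. This filtration is contained in that of the valuation. Its graded ring is defined by $w^nu+G_0$, where $G_0$ is the initial form of $G$. For integers $p,q$, the Hilbert series of this ring is
$$
\frac{1-X^dY^m}{(1-X^{a_w})(1-X^{a_u}Y^m)(1-X^{a_\xi}Y^p)(1-X^{a_\eta}Y^q)}.
$$
Differentiating at $Y=1$, we see that the mean weight in degree $N$ is asymptotic to $\frac N3\varphi(p,q)$. This proves the inequality. If $w\nmid G_0$, the graded ring is a domain and embeds into $\CC[w^{\pm1},\xi,\eta]$, so the two filtrations agree. Real weights follow by homogeneity and continuity.
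\end{proof}

\begin{corollary}\label{cor:homogeneous}
If $G$ does not involve $w$, then $\sigma_P\le\lambda$. If moreover neither of $a_\xi,a_\eta$ divides the other, then $\sigma_P$ is the largest of
$$
\varphi(1,0),\qquad\varphi(0,1),\qquad\frac{d+a_u}{a_u(a_\xi+a_\eta)}.
$$
\end{corollary}

\begin{proof}
We have $s=\varphi$, and this function is linear on each side of the ray through $(a_\xi,a_\eta)$. By Lemma~\ref{lem:branch}(i), only a branching with $ka_\xi=a_\eta$ can matter. In that case we take $\eta+\mu\xi^k$ as a new global coordinate and repeat the argument.
\end{proof}

Here is our main local result.

\begin{lemma}\label{lem:vertex}
Let $P=O_w$ be a singular point of $C_u$. Suppose that
\begin{itemize}
\item[(V1)] no monomial of degree $d$ in $w,\xi,\eta$ is divisible by $w\eta$, except possibly one of the form $w^l\eta$;
\item[(V2)] for each monomial $w^l\xi^i$ of degree $d$ with $l\ge1$ and $i\ge2$, either $a_ud<i^2a_\xi a_\eta$ or $\frac{d}{ia_\xi a_\eta}\le\lambda$.
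\end{itemize}
Then $\sigma_P\le\lambda$. Condition (V2) is automatic if $t\in\{\xi,\eta\}$ and $a_u\le\min\{a_\xi,a_\eta\}$.
\end{lemma}

\begin{proof}
The last assertion follows from $d\le3e$. Let $K$ be the largest among $\lambda$ and the numbers $\frac{a_uW}i=\frac d{ia_\xi a_\eta}$ in (V2). Each of these is at most $\lambda$ or less than $\sqrt W$. Since $\sigma_P\ge\sqrt W$, it is enough to show that $\sigma_P\le K$.

By (V1), every vertex of the Newton polygon of $G$ is a monomial prime to $w$, except possibly one vertex $w^l\xi^i$ with $i\geqslant 2$. This cannot be the only vertex, because $G$ is reduced. So $s=\varphi$ outside the open cone of weights for which $w^l\xi^i$ is the initial form. Take the order given by the interior boundary ray of this cone, with ties broken by the exponent of $\eta$. Then $u$ has leading monomial $\xi^i$, so $B_2\le a_uW/i$. By Lemma~\ref{lem:body}(i), we get $\sigma(p,q)\le K$ for all $p,q$.

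Now let $v'$ branch off at $v_k$. No monomial of degree $d$ in $w,\xi,\eta$ is divisible by $w\xi\eta$, and what follows is symmetric in $\xi$ and $\eta$. Each term $\xi^j$ of $\eta'$ satisfies $ja_\xi\equiv a_\eta\bmod a_w$. The terms with $ja_\xi\le a_\eta$ can be absorbed by a global change of coordinates, which preserves the hypotheses. So we may assume that $ka_\xi=a_\eta+ha_w$ with $h\ge1$.

Let $G_0$ be the $v_k$-initial form of $G$. If $G_0$ is a monomial prime to $w$, then $s$ is linear near $(1,k)$ and Lemma~\ref{lem:branch}(i) applies. If it is a monomial divisible by $w$, apply Lemma~\ref{lem:branch}(ii) to the section $u$. Otherwise, let $w^l\xi^i\eta^j$ be the monomial of $G_0$ with the smallest $j$. Then $i\ge k$, and $w^{l+h}\xi^{i-k}\eta^{j+1}$ has degree $d$. This forces $i=k$, so the other monomial of $G_0$ is $w^{l+h}\eta^{j+1}$. Since $C_u$ is singular at $P$, we have $j\ge1$, and hence $l=0$. Therefore, for $q>k$,
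$$
s(1,q)=L_1+L_2q,\qquad L_1=\frac1{a_\xi}+k\Big(\frac1{a_u}-\frac1d\Big),\qquad L_2=\frac1{a_\eta}+j\Big(\frac1{a_u}-\frac1d\Big).
$$
Here $L_1\le kL_2$, so Lemma~\ref{lem:branch}(i) applies again.
\end{proof}

\begin{lemma}\label{lem:nonvertex}
Let $\{u,w\}=\{x,y\}$, and suppose that $f|_{u=0}$ is quadratic in $t$ with leading term $t^2$ or $wt^2$. Let $P$ be a singular point of $C_u$ with $w(P)\ne0$ that is not a vertex. Then $a_w=2$, the weight $c$ is odd, and the discriminant of $f|_{u=0}$ has degree at least $4$ in $z$.
\end{lemma}

\begin{proof}
The point $P$ gives $a_w/r\ge2$ singular points of the affine curve $f|_{u=0,\,w=1}=0$. Their $z$-coordinates are distinct multiple roots of the discriminant. The discriminant is non-zero and has weighted degree $2(d-e)<6c$. So there are exactly two such roots, they are $\pm z_0\neq0$, and $a_w=2r$. The group $\boldsymbol\mu_r$ fixes the local coordinate $z-z_0$ and acts freely away from the origin. Hence $r=1$, and $c$ is odd.
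\end{proof}

Now we pass from local to global estimates.

\begin{proposition}\label{prop:global}
Let $M\ge\frac1a$, and suppose that $\sigma_P\le M$ at every singular point of $C_x$. Then
\begin{equation}\label{eq:Cx}
\sigma_P\le\max\Big\{M,\frac{rd}{bce}\Big\}\quad\text{for every point }P\in C_x\text{ of index }r.
\end{equation}
Moreover, $\sigma(S)\le M$ in each of the following situations.
\begin{itemize}
\item[(I)] One has $M\ge\frac d{be}$, and $\sigma_{O_t}\le M$ in the case when $O_t\in S$ and $c<e$.
\item[(II)] One has $M\ge\frac d{ce}$, and $\sigma_P\le M$ on $S\cap\Lambda$ and at the singular points of $C_y$. If $a\mid b$, we require the latter for all the curves $y=\mu x^{b/a}$.
\end{itemize}
In (II), one may replace $\frac d{ce}$ by $\frac d{2ce}$ if $\gcd(a,b)>1$ and $\sigma_P\le M$ at all vertices.
\end{proposition}

\begin{proof}
Either $C_x$ is irreducible, or each of its components contains a singular point of $C_x$. So $\sigma(\Gamma)\le M$ for each component $\Gamma$, and \eqref{eq:Cx} follows from Lemma~\ref{lem:smooth}. Only $O_t$ can have index larger than $c$, and on $C_x\setminus\Lambda$ the index divides $b$. Hence $\sigma_P\le M$ on $C_x$ in both situations. Every curve $\Gamma$ meets $C_x$, so $\sigma(\Gamma)\le M$ for every curve.

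Let $P\notin C_x$. By Lemma~\ref{lem:smooth}, we only need a section of degree $n$ with $nW\le M$ whose zero curve is smooth at $P$. If two polynomials vanish at $P$ and have independent differentials on $\{x=1\}=\CC^3$, then one of them cuts out a curve that is smooth at $P$.

In (I), take $y$ if $y(P)=0$, and $y^{a/r}-\mu x^{b/r}$ otherwise. Do the same for $z$. Both degrees are at most $ac/r$, so $nW\le\frac d{be}$.

In (II), if $y(P)=0$, take $y$. Then $nW=\frac{rd}{ace}$, where $r\mid a$. We can arrange $y(P)=0$ when $a\mid b$. So assume that $y(P)\ne0$ and $\kappa=\gcd(a,b)<a$. Then $b\ge3\kappa$, and
$$
\kappa cH^2=\frac{\kappa d}{abe}\le\frac1a.
$$
If $r>1$, then $r\mid\kappa$ and $z(P)=t(P)=0$. Since $\boldsymbol\mu_r$ acts freely away from the origin, $z$ and $t$ are local coordinates, and we take $z$. If $r=1$, the first polynomial is $y^{a/\kappa}-\mu x^{b/\kappa}$. The second is $z$ if $z(P)=0$. Otherwise it is $x^iz^\kappa-\mu'y^j$ or $z^\kappa-\mu'x^iy^j$, where $0\le j<a/\kappa$ and $jb\equiv\kappa c\bmod a$. Both degrees are at most $\max\{ab/\kappa,\kappa c\}$, so $nW\le\max\{\frac d{\kappa ce},\frac1a\}$.

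The same estimates give the last assertion. Indeed, away from the vertices we have $r\le b/2$ on $C_x\setminus\Lambda$, and $r\le a/2$ off $C_x$.
\end{proof}

Below, (I) and (II) always refer to this proposition, with $M=\lambda$ unless stated otherwise.

All quintuples with $I<a$ are known \cite{JK,BGN,CS}. We need the following part of the list, where $n$ denotes a positive integer.

\begin{theorem}[{\cite[Theorems~1.9, 1.10 and 1.12]{CS}}]\label{thm:list}
Suppose that $I<a$. Then the possibilities for $(a,b,c,e)$ are as follows.
\begin{itemize}
\item[(i)] If $d=2e=4c$: $(3,4,5,10)$ and $(3,5,7,14)$.
\item[(ii)] If $d=2e+a=2c+e$: $(3,5,7,11)$, $(3,3n+1,3n+2,6n+1)$, $(9,3n+8,3n+11,6n+13)$, and $(13,3n+11,4n+19,8n+25)$, the last with $n\le4$.
\item[(iii)] If $d=2e+b$ and $a<b$: the quadruples in table \eqref{eq:tableD}.
\item[(iv)] If $d>2e+b$: $(3,3n,3n+1,3n+1)$, $(3,3n+1,3n+2,3n+2)$, $(6,6n+3,6n+5,6n+5)$, $(3,3,5,5)$, $(9,12,19,19)$, $(9,15,23,23)$, $(9,12,13,16)$ and $(9,15,17,20)$, all with $d=3e$, and $(6,9,10,13)$ with $d=36$.
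\end{itemize}
\end{theorem}

\begin{remark}\label{rem:smooth}
Theorem~\ref{thm:main} holds for smooth del Pezzo surfaces of degree at most $3$ by \cite{AZ} and \cite[Section~2]{ACC}. Namely, in degree $3$ one has $\delta=\frac32$ if there is an Eckardt point, and $\delta=\frac{27}{17}$ otherwise. In degree $2$ one has $\delta=\frac95$ if there is a tacnodal anticanonical curve, and $\delta=\frac{15}8$ otherwise. In degree $1$ one has $\delta=\frac{15}7$ if there is a cuspidal anticanonical curve, and $\delta=\frac{12}5$ otherwise. In these six cases there is an anticanonical curve with a triple point, a tacnode, a tacnode, a cusp, a cusp and a node, respectively. The edge of its Newton polygon gives $3(p+q)/\varphi(p,q)=\delta$.
\end{remark}

\section{Case A}\label{sec:A}

After a change of coordinates, we have $f=ut+g(\xi,\eta)$, see \cite[Lemma~3.1]{JKW}.

\begin{proposition}
In Case A, one has $\sigma(S)=\lambda$.
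\end{proposition}

\begin{proof}
By Corollary~\ref{cor:homogeneous}, we have $\sigma_P\le\lambda$ at $O_t$ and $O_u$. Let $D$ be a divisor of $n$-basis type such that $(S,\theta D)$ is not log canonical for some $\theta>0$. It is enough to find a divisor $D_0$ of $n$-basis type such that $(S,\theta D_0)$ is not log canonical at $O_t$ or at $O_u$.

Let $\tau\in\CC^*$ act on $S$ by $(u,t)\mapsto(\tau u,\tau^{-1}t)$. Choose $v$ with $\theta v(D)>A(v)$, and refine its filtration on the sections of degree $n$ to a complete flag $F$. The flag $F_0=\lim_{\tau\to0}\tau F$ has an adapted eigenbasis. Extend it to a family of bases adapted to $\tau F$ for small $\tau$. The corresponding divisors satisfy $(\tau v)(D_\tau)\ge v(D)$ for $\tau\ne0$. By semicontinuity, the invariant pair $(S,\theta D_0)$ is not log canonical.

Every invariant curve contains $O_t$ or $O_u$. The other fixed points are given by $u=t=g=0$. There $u$ and $t$ are local coordinates, and $D_0$ is supported on $ut=0$. So these points cannot be isolated points of the non-log canonical locus. Hence this locus contains $O_t$ or $O_u$.
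\end{proof}

\section{Case B}\label{sec:B}

Here we may write $f=t^2+h(x,y,z)$, and $e<a+b+c$. By well-formedness, the greatest common divisor of any two of $a,b,c$ is at most $2$.

If $a=b$, then $a\le2$ and $e=c+a$. Since $c$ divides $d$ or $d-a$, we get $(1,1,1,2)$ or $(1,1,2,3)$. By Remark~\ref{rem:smooth}, we may therefore assume that $a<b$.

\begin{lemma}\label{lem:double}
Let $\{w,u,\xi\}=\{x,y,z\}$, and let $P=O_w$ be a singular point of $C_u$. Let $k\ge2$ be the order of $h|_{u=0}$ in $\xi$. Then
$$
\sigma_P=\max\Big\{\frac1{a_\xi},\ \frac1{k+2}\Big(\frac{2k}{a_u}+\frac2{a_\xi}\Big)\Big\}\le\lambda.
$$
\end{lemma}

\begin{proof}
Use the local coordinates $(\xi,t)$. For $2q\le kp$, Lemma~\ref{lem:weights} gives $s=\varphi=\frac p{a_\xi}+\frac{2q}{a_u}$. Order the monomials by the weights $(2,k)$, and then by the exponent of $t$. The section $u$ has leading monomial $\xi^k$, so $B_2\le\frac2{ka_\xi}\le\frac1{a_\xi}$. Hence the supremum of $\sigma(p,q)$ is the stated number.

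Now apply Lemma~\ref{lem:invariant} to the group generated by $\boldsymbol\mu_r$ and $t\mapsto-t$. The only branchings to consider are $\xi+\mu t^{2i}+\cdots$. The function $s$ is linear near $(2i,1)$, so Lemma~\ref{lem:branch}(i) applies.
\end{proof}

\begin{lemma}\label{lem:2c}
If $(a,b,c,e)\ne(3,4,5,10)$, then $\lambda\ge\frac2c$.
\end{lemma}

\begin{proof}
We may assume that $c<2a$, and then $a<b<c$. By Lemma~\ref{lem:double}, it is enough to find a vertex at which $C_x$ is singular and $k(c-a)\ge a$. Put $h_0=h(0,y,z)$.

Suppose that $z^2\mid h_0$. Then $h$ contains $xy^n$, and we take $O_y$. We have $kc\equiv d\equiv a\bmod b$, so $k(c-b)\ge a$.

Suppose that $h_0$ is $y^k$ or $y^kz$. Then $h$ contains $xz^n$ with $2\le n\le k$, and we take $O_z$. The polynomial $h$ also contains a monomial $x^l$, $x^ly$ or $x^lz$. It has at least $n+2$ factors, because $na+c<d$. Hence $nc+a\ge(n+2)a$, and $k(c-a)\ge a$.

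Otherwise $h_0$ has at least two monomials. Then $d-\mathrm{lcm}(b,c)$ is a non-negative integral combination of $b$ and $c$, and $d<2(a+b+c)$. Since $\gcd(b,c)\le2$, the triple $(a,b,c)$ is one of
$$
(3,4,5),\quad(5,6,8),\quad(7,8,10),\quad(9,10,12).
$$
In the last three cases $e$ is odd. This leaves $(3,4,5,10)$ and $(5,6,8,15)$. For the latter, $C_y$ is given by $t^2+x^6=0$, and Lemma~\ref{lem:double} at $O_z$ gives $\lambda\ge\frac3{10}$.
\end{proof}

\begin{proposition}
In Case B, one has $\sigma(S)=\lambda$ if $(a,b,c,e)\ne(3,4,5,10)$.
\end{proposition}

\begin{proof}
Every singular point of $C_x$ is a vertex. Otherwise Lemma~\ref{lem:nonvertex} gives $(a,b)=(1,2)$, $c\ge3$ and $2c\le e<c+3$, which is impossible. So Lemma~\ref{lem:double} applies at these points. If $b\ge2a$, then $\lambda\ge\frac2b=\frac d{be}$, and (I) finishes the proof.

Let $b<2a$. Every singular point of $C_y$ is a vertex too. Otherwise $(a,b)=(2,3)$, the weight $c$ is odd, and $2c\le e<c+5$. This gives $\gcd(b,c)=3$, which is impossible.

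If $O_z\in S$, then it is the only point of $S\cap\Lambda$, and it is a singular point of $C_x$ or $C_y$. If $O_z\notin S$, the points of $S\cap\Lambda$ have index $c/2$ or $c$. For index $c/2$, they satisfy $\sigma_P\le\lambda$ by \eqref{eq:Cx}. In both situations, (II) applies by Lemma~\ref{lem:2c}.

If the index is $c$, then $e=2c$ and $I=a+b-c<a$. By Theorem~\ref{thm:list}(i), the weights are $(3,5,7,14)$. Then $C_x$ is given by $t^2+z^4=0$, so $\lambda\ge\frac{31}{63}>\frac2b$ and (I) applies.
\end{proof}

It remains to consider surfaces of degree $20$ in $\PP(3,4,5,10)$. Such a surface has two points of index $5$, which are exchanged by the Galois involution. Move one of them to $P=O_z$. Then we may write
$$
f=t^2+t(z^2+\epsilon_0x^2y)+G,\qquad G=y^2(y^3+\epsilon_1x^4)+xz(x^4+\epsilon_2y^3).
$$
Whether $f$ contains $xy^3z$ does not depend on the coordinates.

\begin{proposition}\label{prop:20}
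If $\epsilon_2=0$, then $\sigma(S)=\lambda=\frac5{12}$. If $\epsilon_2\ne0$, then
$\lambda\le\frac25<\frac1{\sqrt6}\le\sigma(S)\le\frac37$. If in addition $\epsilon_1\epsilon_2\ne1$, then $\sigma(S)\le\frac{10-\sqrt{57}}6$.
\end{proposition}

\begin{proof}
At $P$ we have $W=\frac16$, so $\sigma_P\ge\frac1{\sqrt6}>\frac25=\frac d{ce}$. The curves $C_x$ and $C_y$ are smooth and irreducible. Hence $\sigma(S)=\sigma_P$ by (II) with $M=\sigma_P$.

Use the local coordinates $(x,y)$. The branchings are $y+\mu x^i$ with $i\ge3$ and $x+\mu y^i$ with $i\ge2$. For these, Lemma~\ref{lem:branch}(ii) applied to $y$ and to $x$ gives the bounds $\frac29$ and $\frac14$. So $\sigma_P=\sup\sigma(p,q)$.

For $p>2q$ we have $s=\varphi=\frac p3+\frac q2$, so $s\le\frac p3+\frac q2$ everywhere by concavity. Lemma~\ref{lem:smooth} gives $s\le\frac{2p}3+\frac q4$. Adding these bounds with coefficients $\frac57$ and $\frac27$, we get $\sigma_P\le\frac37$.

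If $\epsilon_1\epsilon_2\ne1$, then $C_t$ is irreducible, and Lemma~\ref{lem:irreducible} gives $s\le\frac m{10}+\frac{5pq}{3m}$. Normalize $p+q=1$. If $\epsilon_2=0$, then $m=5\min\{p,q\}$, so $s\le\frac5{12}=\varphi(\frac12,\frac12)$. If $\epsilon_2\ne0$, then $m=\min\{5p,p+3q,5q\}$. The bound attains its maximum in the range where $m=p+3q$, and there it equals
$$
\frac53-\frac{19m}{60}-\frac5{4m}\le\frac{10-\sqrt{57}}6.
$$

Finally, if $\epsilon_2\ne0$, then $m\le p+3q$ at the points of index $5$ in any global coordinates, so $\varphi\le\frac25(p+q)$. The only other vertex is $O_x$, and $\sigma_{O_x}\le\frac25$ by Lemma~\ref{lem:smooth} applied to $y$. Hence $\lambda\le\frac25$.
\end{proof}

\begin{remark}\label{rem:nagata}
Suppose that no section of any degree $n$ has multiplicity greater than $n/\sqrt6$ at $P$. Then, for the weights $(1,1)$, the body $\Delta$ is the triangle $i+j\le1/\sqrt6$, and so $\sigma(S)=1/\sqrt6$. Thus Conjecture~\ref{conj} would follow if a very general surface had this property. We do not know whether it does.
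\end{remark}

\section{Case C}\label{sec:C}

Here $e<b+c$. If $a=b$, then $a\le2$ and $e<a+c$, so well-formedness forces $c=e$. If $c=e$, then $e\mid a$ and $S$ is a smooth cubic. By Remark~\ref{rem:smooth}, we may assume that $a<b$ and $c<e$. Then $f$ contains $xt^2$, and $C_x$ is given by
$$
tg(y,z)+h(y,z)=0,\qquad\deg g=e+a.
$$

The monomial $xz^n$ cannot have degree $d$. Otherwise $2e=3c$, and $c/2$ divides $a$, $c$ and $e$. This gives $(1,2,2,3,7)$, which is not well-formed. So $f$ contains $z^n$, $yz^n$ or $tz^2$.

Since $e+a<2b+c$, a monomial of degree $e+a$ in $y,z$ is $yz$, $z^2$ or $y^k$ with $k\ge2$. If there is one, then $\gcd(b,c)$ divides $d$ and $e+a$, so it divides $e$ and equals $1$. There cannot be two of them. Indeed, this would give $(a,b)=(1,2)$ and $e=2c-1$ with $c\ge3$, contradicting $e<b+c$.

\begin{lemma}\label{lem:yzt}
Suppose that $e+a=b+c$. Then $(a,b,c,e)$ is $(1,3,5,7)$ or $(2,3,4,5)$. If $f$ contains $yzt$, then $\sigma(S)=\frac1a+\frac14$. Otherwise $\sigma(S)=\lambda=\frac2a$.
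\end{lemma}

\begin{proof}
We have $b<c$ and $d=2b+2c-a$, so $f$ must contain $z^3$. Hence $c=2b-a$, $e=3b-2a$ and $\gcd(a,b)=1$. By quasismoothness at $O_y$, the weight $b$ divides one of $d$, $d-a$, $d-c$, $d-e$, so $b\le4$. If $b$ is even, then $e$ is even and $d$ is odd, which is impossible. So $b=3$, and $h$ is $z^3+y^5$ or $z^3+y^4$. The curve $C_x$ is irreducible, and its only singular point is $O_t$. At this point $aW=1$.

If $g=0$, then $\sigma_{O_t}=\frac2a$ by Corollary~\ref{cor:homogeneous}, and (I) applies with $M=\frac2a$.

Let $g=yz$. Since $b\not\equiv c\bmod e$, any eigen-coordinates at $O_t$ are tangent to $y$ and $z$. In such coordinates, Lemma~\ref{lem:irreducible} gives
$$
s(p,q)=\frac{p+q}a+\frac{pq}{p+q}
$$
near $(1,1)$. By concavity, $\sigma_{O_t}=\frac1a+\frac14$. Take this number as $M$. For $a=1$, (I) applies. For $a=2$, a singular point of $C_y$ would be a vertex with $x\ne0$ by Lemma~\ref{lem:nonvertex}. This is impossible because $d-b$ is odd. Since $S\cap\Lambda=\{O_t\}$ and $\frac d{ce}=\frac35$, (II) applies.
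\end{proof}

From now on, let $e+a\ne b+c$. Then $g$ is $0$, $y^k$ or $z^2$, up to a scalar. Since $C_x$ is reduced, its only singular point is $O_t$. Condition (V1) holds there for a suitable ordering of $y$ and $z$. So does (V2), because $i^2a_\xi a_\eta\ge2(e+a)b>ad$. Thus $\sigma_{O_t}\le\lambda$.

\begin{lemma}\label{lem:2a}
If $e+a\ne2c$ and $e<2a$, then $(a,b,c,e)=(5,7,8,9)$.
\end{lemma}

\begin{proof}
Since $d<5a$, the polynomial $f$ contains $x^4$, $x^3y$ or $x^3z$. So $d\le3a+c$, and $f$ contains $z^3$ or $yz^2$. If $b=c$, then $d=3c$ and $(a,c)$ is $(3,4)$ or $(2,3)$. Then $d-a$ is odd, a contradiction. Hence $b<c$. As $O_y$ is not a singular point of $C_x$, the polynomial $f$ contains $y^2t$ or $y^4$.

The monomial $y^2t$ together with $x^4$ or $x^3y$ gives $(a,b,e)=(4,5,6)$ or $(3,4,5)$, leaving no room for $c$. The monomial $y^4$ has larger degree than $x^4$ and $x^3y$. So $f$ contains $x^3z$, and the four remaining combinations give
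$$
(8,11,12,14),\quad(5,7,8,9),\quad(8,9,12,14),\quad(10,12,18,19).
$$
Only the second is well-formed.
\end{proof}

\begin{proposition}
If $e+a\notin\{b+c,2c\}$, then $\sigma(S)=\lambda$.
\end{proposition}

\begin{proof}
At $O_t$, give $y$ and $z$ the weights $\frac b{e+a}$ and $\frac cd$. Then $m\ge1$, so
$$
\lambda\ge\lambda_0=\frac{d(e+2a)}{a\big(bd+c(e+a)\big)}.
$$
The inequality $\lambda_0\ge\frac d{be}$ is equivalent to $b(e-a)\ge ac$. If it holds, (I) applies. So we may assume that $e<a+c$ and $b<2a$.

The inequality $\lambda_0\ge\frac d{ce}$ is equivalent to $c(e^2+ae-a^2)\ge abd$. It holds for $(5,7,8,9)$. It also holds for $e\ge2a$, since
$$
e^2+ae-a^2-ad=(e-2a)(e+a).
$$
By Lemma~\ref{lem:2a}, it remains to check the points listed in (II). Since $0<e-c<a$ and $e+a\ne2c$, no monomial of degree $d$ in $x,z,t$ is divisible by $zt$.

If $f$ contains $z^n$, then $S\cap\Lambda=\{O_t\}$. Otherwise $\Lambda\subset S$ and $f$ contains $yz^n$. By \eqref{eq:Cx}, we only have to consider $O_z$, which is a singular point of $C_y$. Condition (V1) holds with $\eta=t$. A monomial $z^lx^i$ of degree $d$ with $i\ge2$ has $ia\ge b+c$, so $i^2ae\ge4be>bd$. Thus Lemma~\ref{lem:vertex} applies.

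Let $P\notin C_x$ be a singular point of $C_y$. It is a vertex, since otherwise Lemma~\ref{lem:nonvertex} gives $a=2$, $c\ge3$ and $4c\le d<2c+6$. So $a\mid d-b$ and $\gcd(a,c)=1$. As $a\nmid b$ and $d=2e+a$, we get $a\ge3$.

If $c\nmid d$, then $b<c$ and $d=b+nc$ with $n\le3$. Since $a\mid n$, we get $a=n=3$. Then $d<3a+2c$ gives $b+c<9$, which is absurd. So $d=nc$ with $n\le4$. A monomial $x^iz^l$ of degree $d$ with $i\ge1$ and $l\ge2$ would give $a\mid n-l$, which is impossible. So (V1) holds with $\eta=z$, and Lemma~\ref{lem:vertex} applies.
\end{proof}

\begin{proposition}
If $e+a=2c$, then $\sigma(S)=\lambda$.
\end{proposition}

\begin{proof}
Here $I=a+b-c<a$, so we use Theorem~\ref{thm:list}(ii). We compute $\varphi$ at $O_t$ in the coordinates $(y,z)$. For $(3,5,7,11)$, the curve $C_x$ is $tz^2+y^5=0$. Then $\lambda\ge\varphi(2,5)/7>\frac12>\frac d{be}$, and (I) applies.

In the other cases $C_x$ is $tz^2+y^kz=0$ with $k\in\{3,4\}$. Since $d>3c$,
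$$
\lambda\ge\frac{\varphi(1,3)}4>\frac3{2a}+\frac1{4b}+\frac1{4c}.
$$
We also have $2c\ge3a$, so $\frac de\le\frac52$ and $\lambda\ge\frac d{ce}$. If $2b\ge3a$, then (I) applies. It applies to $(3,4,5,7)$ as well, where $\varphi(1,3)/4>0.62>\frac{17}{28}$.

We are left with $(9,11,14,19)$, $(13,14,23,33)$ and $(13,17,27,41)$. In each case there are only four monomials of degree $d$, and
$$
f=xt^2+tz^2+y^kz+x^ly.
$$
To apply (II), we must consider $O_x$ and $O_z$. At $O_x$, use Lemma~\ref{lem:vertex} with $(u,\xi,\eta)=(y,t,z)$. At $O_z$, use it with $(u,\xi,\eta)=(t,y,x)$. There (V2) holds because $\frac d{kab}=\frac d{a(c+e)}<\frac3{2a}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seven}]
The first two rows are in Lemma~\ref{lem:yzt}. In the next two, $C_x$ is $t^2+y^3z=0$, and Lemma~\ref{lem:double} gives $\sigma_{O_z}=\frac15\big(\frac67+\frac2b\big)$. In the last three, $C_x$ is $z^3-y^3z=0$, and Corollary~\ref{cor:homogeneous} gives $\sigma_{O_t}=\frac{d+7}{7(b+c)}$. In each case this point is the only singular point of $C_x$, and the value exceeds $\frac1a$ and $\frac d{be}$. So it equals $\sigma(S)$ by (I).
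\end{proof}

\section{Case D}\label{sec:D}

By well-formedness $c<e$, so $I=a+c-e<a$. Here are the quadruples of Theorem~\ref{thm:list}(iii), with all the monomials of degree $d$ in $y,z,t$.
\begin{equation}\label{eq:tableD}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
(3,4,6,7)&yt^2,\ z^3,\ y^3z\\ \hline
(5,6,8,9)&yt^2,\ z^3,\ y^4\\ \hline
(5,7,11,13),\ (5,13,19,22),\ (5,19,27,31),&yt^2,\ z^3\\
(10,13,25,31),\ (10,19,35,43)&\\ \hline
(5,14,17,21)&yt^2,\ y^4\\ \hline
(9,11,12,17),\ (9,19,24,31),\ (11,17,20,27),\ (11,25,32,41)&yt^2,\ y^3z\\ \hline
(8,4n+5,4n+7,4n+9)\text{ for }n\ge1,\ (14,17,29,41),&yt^2,\ tz^2\\
(11,4n+1,5n+4,6n+7)\text{ for }3\le n\le7&
\end{array}
\end{equation}
All these monomials occur in $f$ by quasismoothness. So $C_x$ has at most one singular point, which is $O_y$ or $O_z$, and Lemma~\ref{lem:vertex} gives $\sigma_P\le\lambda$ there.

\begin{proposition}
If $e+b\ne2c$, then $\sigma(S)=\lambda$.
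\end{proposition}

\begin{proof}
These are the first twelve quadruples. For each of them, $a$ divides neither $b$ nor $e+b-c$. So the only monomial of degree $d$ in $x,z,t$ that can involve $t$ is $tx^i$, where $i\geqslant 2$. Hence $O_t$ is the only singular point of $C_y$. Lemma~\ref{lem:vertex} applies there, because $i^2ac\ge2(e+b)c>bd$. Every other point of $S\cap\Lambda$ has index $1$ or is the singular point of $C_x$.

By (II), it remains to show that $\lambda\ge\frac d{ce}$. For seven quadruples we have $\frac1a\ge\frac d{ce}$. For the other five we use $\varphi(1,1)$ at $O_t$:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
&m(1,1)&\varphi(1,1)/2&d/(ce)\\ \hline
(3,4,6,7)&3&13/24&3/7\\
(5,6,8,9)&3&7/20&1/3\\
(5,7,11,13)&3&11/35&3/13\\
(9,11,12,17)&4&>0.234&<0.221\\
(11,17,20,27)&4&>0.159&<0.132
\end{array}
$$
This completes the proof.
\end{proof}

\begin{proposition}
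If $e+b=2c$, then $\sigma(S)=\lambda$.
\end{proposition}

\begin{proof}
The weights $(1,2)$ of $(z,t)$ at $O_y$ give
$$
\lambda\ge\lambda_y=\frac13\Big(\frac4a-\frac4d+\frac1c+\frac2e\Big)>\frac4{3a}.
$$
If $\frac d{bc}\le\lambda_y$, then \eqref{eq:Cx} and (I) finish the proof. This happens for $a=8$, $n\ge3$ and for $a=11$, $n\ge6$. In the six remaining cases there are only four monomials of degree $d$, and
$$
f=yt^2+tz^2+xy^k+x^lz,\qquad kb=d-a,\qquad la=c+e.
$$

At $O_z$, Lemma~\ref{lem:vertex} applies with $(u,\xi,\eta)=(t,x,y)$, since $l^2ab>(c+e)^2>ed$.

Consider $O_t$, with local coordinates $(x,z)$ and $W=\frac d{abc}$. For $q\ge lp$ we have $s=\varphi$. Put
$$
\lambda_t=\frac{\varphi(1,l)}{1+l}=\frac1{1+l}\Big(\frac1a+\frac lc+\frac{2l}b-\frac{2l}d\Big).
$$
Order the monomials by the weights $(1,l)$, and then by the exponent of $x$. On the chart,
$$
y=-z^2-x^lz-xy^k,\qquad z(yt+z^2)-x^ly=x^{2l}z+xy^k(x^l-z).
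$$
The second section has degree $3c$. So $\Delta$ contains the quadrilateral with vertices
$$
(0,0),\qquad\Big(\frac1a,0\Big),\qquad\Big(\frac{2l}{3c},\frac1{3c}\Big),\qquad\Big(0,\frac2b\Big).
$$
Its area is $\frac{b+4la}{6abc}=\frac W2$. Hence it equals $\Delta$, and
$$
B=\Big(\frac{2l}{3c}+\frac b{3ad},\ \frac1{3c}+\frac2b-\frac2{3d}\Big).
$$
In the next table, the lower bounds for $\lambda$ are rounded down and the other entries are rounded up.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c|c}
&(k,l)&\text{bound for }\lambda&B_1&d/(2bc)&d/(ce)\\ \hline
(8,9,11,13)&(3,3)&\lambda_t>0.2232&0.1926&0.1768&0.2448\\
(8,13,15,17)&(3,4)&\lambda_y>0.1997&0.1894&0.1206&0.1844\\
(11,13,19,25)&(4,4)&\lambda_t>0.1579&0.1467&0.1276&0.1327\\
(14,17,29,41)&(5,5)&\lambda_t>0.1218&0.1191&0.1005&0.0833\\
(11,17,24,31)&(4,5)&\lambda_y>0.1397&0.1455&0.0969&0.1062\\
(11,21,29,37)&(4,6)&\lambda_y>0.1366&0.1447&0.0780&0.0886
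\end{array}
$$
In the first four rows $B_1\le\lambda$. So for $q<lp$ we get
$$
s(p,q)\le s(q/l,q)+B_1(p-q/l)\le\lambda(p+q).
$$
For the last two rows, we also use the order with weights $(1,0)$. The sections $x$, $y$ and $yt+z^2$ then have leading monomials $x$, $z^2$ and $xz^{2k}$. Together with the origin they again give a quadrilateral of area $W/2$. Three times its barycentre is
$$
B'=\Big(\frac1a-\frac1d+\frac1{2c},\ \frac kc+\frac{2a}{bd}\Big).
$$
In these two rows, the coordinates of $\frac45B+\frac15B'$ are at most $(0.1362,0.1351)$ and $(0.1353,0.1096)$, respectively. Thus $\sigma(p,q)\le\lambda$ in all six cases.

The branchings $z+\mu x^i$ have $i\ge l$. They are covered by Lemma~\ref{lem:branch}(i), as in the proof of Lemma~\ref{lem:vertex}. The branchings $x+\mu z^i$ have $i\ge2$. For them, Lemma~\ref{lem:branch}(ii) applied to $x$ gives the bound $\frac d{2bc}\le\lambda$. Hence $\sigma_{O_t}\le\lambda$.

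The only singular point of $C_y$ is $O_t$, and $S\cap\Lambda=\{O_z,O_t\}$. So (II) finishes the proof except for $(8,9,11,13)$.

In that case, Lemma~\ref{lem:vertex} applies at $O_x$ with $(u,\xi,\eta)=(z,y,t)$. All points other than the four coordinate points have index $1$. So $\sigma_P\le\lambda$ on $C_x$ by \eqref{eq:Cx}, and $\sigma(\Gamma)\le\lambda$ for every curve $\Gamma$. At any remaining point, one of the sections $y$, $x^2z-\mu y^3$, $x^4t-\mu'y^5$ cuts out a smooth curve. Since $45H^2<0.16$, Lemma~\ref{lem:smooth} completes the proof.
\end{proof}

\section{Case E}\label{sec:E}

Here $I<a$, so the weights are listed in Theorem~\ref{thm:list}(iv).

\begin{proposition}
If $c=e$, then $\sigma(S)=\lambda$.
\end{proposition}

\begin{proof}
The curve $C_x$ is given by a cubic form $f_3(z,t)$ without multiple factors. When $a=b=3$, this holds for a suitable choice of $x$. So the only singular point of $C_x$ is $O_y$, and Corollary~\ref{cor:homogeneous} applies there. The weights $(1,1)$ give
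$$
\lambda\ge\frac3{2a}+\frac1{2e}.
$$
If $b\ge2a$, then (I) applies. The remaining quadruples are
$$
(3,3,4,4),\ (3,3,5,5),\ (6,9,11,11),\ (9,12,19,19),\ (9,15,23,23),\ (3,4,5,5).
$$
For the first one $\lambda\ge\frac d{2ce}$, and for the others $\lambda\ge\frac d{ce}$.

In the first five cases $3$ divides $a$ and $b$, so $f=f_3(z,t)+h(x,y)$. The points of $S\cap\Lambda$ and the singular points of the curves in (II) are vertices, and Corollary~\ref{cor:homogeneous} applies at every vertex. So (II) finishes the proof.

For $(3,4,5,5)$, the curve $C_y$ is $f_3+x^5=0$, which is smooth. By (II), it is enough to consider a point $P\in S\cap\Lambda$. We may assume that $P=O_t$, $u=z$ and
$$
G=xy^3+\mu x^2yt+x^5.
$$
We have $s=\varphi$ for $p>2q$ and for $q>3p$. By concavity,
$$
s(p,q)\le\min\Big\{\frac{7p}{15}+\frac{13q}{20},\ p+\frac q4\Big\}\le\frac47(p+q).
$$
The branchings are $y+\mu'x^i$ with $i\ge3$ and $x+\mu'y^i$ with $i\ge2$. Since $W=\frac14$, Lemma~\ref{lem:branch}(ii) gives the bounds $\frac13$ and $\frac38$ for them. Hence $\sigma_P\le\frac47<\frac35\le\lambda$.
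\end{proof}

\begin{proposition}
If $c<e$, then $\sigma(S)=\lambda$.
\end{proposition}

\begin{proof}
For $(9,15,17,20)$ and $(9,12,13,16)$, the curve $C_x$ is $t^3+y^4=0$. Corollary~\ref{cor:homogeneous} applies at its singular point $O_z$. It gives $\lambda\ge\frac{23}{105}$ and $\lambda\ge\frac{19}{84}$, respectively. In the first case $\frac d{be}=\frac15$, so (I) applies. In the second case
$$
f=t^3+y^4+xz^3+x^4y,
$$
and the only other vertex is $O_x$. It is the only singular point of $C_y$, and Lemma~\ref{lem:vertex} applies there with $\eta=t$. Since $\gcd(a,b)=3$ and $\frac d{2ce}=\frac3{26}$, we can use (II).

For $(6,9,10,13)$ we have
$$
f=zt^2+xz^3+y^4+\mu x^3y^2+x^6.
$$
The curve $C_y$ is smooth, and $S\cap\Lambda=\{O_z,O_t\}$. The only singular point of $C_x$ is $O_z$, and Lemma~\ref{lem:vertex} applies there with $\eta=y$. Corollary~\ref{cor:homogeneous} applies at $O_t$ and gives $\lambda\ge\frac{23}{75}>\frac{18}{65}=\frac d{ce}$. So (II) applies.
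\end{proof}

Cases A--E are now exhausted, and Theorem~\ref{thm:main} is proved.

\end{document}
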